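\documentclass[12pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{axm}{Axiom}

\newcommand{\Events}{\mathcal E}
\newcommand{\M}{\mathcal M}

\title{Correlation Probabilistic Sophistication\\ by Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the theorem of Chen, Chew, and Zhang that three axioms on exchangeable events characterize a unique solvable agreeing probability and make the comparison of two acts depend only on their joint law. The existing proof imports the probability from the exchangeability theorem of Chew and Sagi. We construct it directly. Matching each event against its complement defines a contraction on set functions. The fixed point is additive because any failure of additivity could be doubled indefinitely. The argument needs no transitivity of comparative likelihood, no distinction between atomic and nonatomic state spaces, and no representation theorem for qualitative probability.
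\end{abstract}

\begin{quote}
\small
\noindent\textbf{Keywords:} subjective probability, event exchangeability, probabilistic sophistication, correlation preference, contraction mapping.
\end{quote}

\section{Introduction}\label{sec:intro}

Since \citet{savage1954}, subjective probability has usually been derived in two stages. One first shows that preference orders events by likelihood, and then shows that this order is rich enough to be measured. \citet{machina1992} freed the derivation from expected utility. \citet{chew2006} freed it from monotonicity and continuity as well, by treating two events as equally likely when their payoffs can be swapped without consequence. Recently, \citet[Theorem~1]{chen2026} extended this approach to preferences that may be incomplete, nontransitive, and sensitive to correlation. Their conclusion is \emph{correlation probabilistic sophistication} (CPS): the joint law of two acts determines how they compare.

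Their proof treats a pair of acts as one act with values in outcome pairs, obtains the probability from \citet[Theorem~1]{chew2006}, and verifies CPS by decomposing a flow into cycles. The main work therefore lies in the cited theorem, whose proof follows the two traditional stages. It establishes that comparative likelihood is transitive, separates the atomic from the nonatomic case, and in the latter verifies fineness and tightness so that a representation theorem of Savage's type applies \citep{wakker1981}.\footnote{This outline of the argument of Chew and Sagi is given from memory, and no proof below relies on it. For a related analysis of exchangeability on finite domains, see \citet{chew2021}.} We know of no other proof at this level of generality.

This paper proves the full theorem without either stage. Match an event against its complement. Doing so divides the state space into two exchangeable events $L,L'$ and a remainder $D$. Any probability that respects exchangeability must satisfy
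\[
 \mu(L)=\frac{1-\mu(D)}2,
 \qquad
 \mu(L\cup D)=\frac{1+\mu(D)}2.
\]
We use these equations to \emph{define} $\mu$. The factor one half makes them a contraction, which gives existence and uniqueness of a solution together. To prove additivity, we turn any three-cell partition whose values miss one by $\delta$ into another whose values miss one by $\pm2\delta$. Such errors are bounded, so they vanish. The contraction mapping principle is the only outside result used, and transitivity of comparative likelihood emerges as a consequence.

Several ingredients are borrowed. The axioms are those of \citet{chew2006}, and we claim no novelty for the rules for adding and subtracting exchangeable events in Section~\ref{sec:splits}, which belong to their approach. Pair acts and the cell-by-cell treatment of zero-probability events come from \citet{chen2026}. Moving between equally distributed acts by successive swaps is standard in this literature. Eliminating a bounded additive error by doubling goes back at least to \citet{hyers1941}, and our transformation of partitions is an event version of the map that sends the angles of a triangle to those of its pedal triangle \citep{kingston1988}. The contribution is the fixed-point construction and the proof that its solution is additive.

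Section~\ref{sec:setup} states the theorem, Section~\ref{sec:splits} presents the construction, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:proofs} completes the proofs.

\section{CPS and the Event Axioms}\label{sec:setup}

\subsection{Pair Acts and Joint Laws}

The setting is that of \citet{chen2026}. Fix nonempty sets $S$ of states and $X$ of outcomes, and an algebra $\Events$ on $S$. All subsets of $S$ considered below belong to $\Events$, partitions may have empty cells, and probabilities are finitely additive. An act is a measurable map from $S$ to $X$ with finite range. The preference $\succeq$ is an arbitrary binary relation on acts that holds for some pair and fails for another.

A \emph{pair act} $H=(f,g)$ takes values in $X^2$. Put $I(H)=1$ if $f\succeq g$ and $I(H)=0$ otherwise, so that $I$ is nonconstant. An event is \emph{null} if $I(H)=I(K)$ whenever $H$ and $K$ coincide outside it.

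\begin{defi}[Correlation Probabilistic Sophistication]
The preference is \emph{CPS} with respect to a probability $\mu$ if $I(H)=I(K)$ for all pair acts $H,K$ with the same law under $\mu$.
\end{defi}

\subsection{Exchangeability and Agreeing Probability}

\begin{defi}[Simultaneous Event Exchangeability]
For disjoint events, $E\approx F$ means that
\[
 I(z_Ez'_FH)=I(z'_Ez_FH)
 \quad\text{for all $z,z'\in X^2$ and all pair acts $H$},
\]
where $z_Ez'_FH$ equals $z$ on $E$, $z'$ on $F$, and $H$ elsewhere. For general events, $E\approx F$ means $E\setminus F\approx F\setminus E$.
\end{defi}

The relation $\approx$ is symmetric. Write $E\succeq_CF$ if some $e\subseteq E\setminus F$ satisfies $e\approx F\setminus E$. In particular, $E\approx F$ implies both $E\succeq_CF$ and $F\succeq_CE$.

\begin{axm}[Event Completeness, C]
Any disjoint $E,F$ satisfy $E\succeq_CF$ or $F\succeq_CE$.
\end{axm}

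\begin{axm}[Event Archimedean Property, A]
Every sequence of pairwise disjoint nonnull events in which consecutive terms are exchangeable is finite.
\end{axm}

\begin{axm}[Event Nonsatiation, N]
If $E,F,B$ are pairwise disjoint, $E\approx F$, and $B$ is nonnull, then no subevent of $F$ is exchangeable with $E\cup B$.
\end{axm}

A probability $\mu$ is \emph{agreeing} if $E\succeq_CF$ is equivalent to $\mu(E)\geq\mu(F)$. It is \emph{solvable} if $E$ has a subevent of probability $\mu(F)$ whenever $\mu(E)\geq\mu(F)$.

\begin{thm}[Chen, Chew, and Zhang]\label{thm:main}
Axioms C, A, and N hold if and only if there is a unique solvable agreeing probability $\mu$. When they hold, $E\approx F$ is equivalent to $\mu(E)=\mu(F)$, an event is null exactly when its probability is zero, and the preference is CPS with respect to $\mu$.
\end{thm}

\section{From Splits to Subjective Probability}\label{sec:splits}

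We begin with four immediate observations. The first two use no axiom, and the last two use only N.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item\label{f:null} Subevents and finite unions of null events are null. A null event is exchangeable with $\emptyset$. The event $S$ is nonnull because $I$ is nonconstant.
\item\label{f:add} If $E,E',F,F'$ are pairwise disjoint, $E\approx E'$, and $F\approx F'$, then $E\cup F\approx E'\cup F'$, by making the two swaps in turn. Taking $F'=\emptyset$ shows that a null event disjoint from $E$ and $E'$ can be added to either.
\item\label{f:n} If $E,F$ are disjoint, $F\succeq_CE$, and $e\subseteq E$ satisfies $e\approx F$, then $E\setminus e$ is null. This is N for the triple $(e,F,E\setminus e)$.
\item\label{f:inv} If $E\approx F$ and $E$ is null, then $F$ is null. Indeed, $\emptyset\approx E\setminus F$, so \ref{f:n}, applied to the subevent $\emptyset$ of $F\setminus E$, shows that $F\setminus E$ is null.
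\end{enumerate}

\begin{lem}[Matching Subevents]\label{lem:match}
Assume C and N. Let $E\approx F$ be disjoint and let $a\subseteq E$. Then $a\approx b$ for some $b\subseteq F$, and every such $b$ satisfies $E\setminus a\approx F\setminus b$.
\end{lem}

\begin{proof}
By C, either $b$ exists or some $e\subseteq a$ satisfies $e\approx F$. In the latter case $a\setminus e$ is null by \ref{f:n}, so $a\approx F$ by \ref{f:add}, and $b=F$ works.

For the second claim, C and symmetry let us assume that some $e\subseteq E\setminus a$ satisfies $e\approx F\setminus b$. Then $a\cup e\approx F$ by \ref{f:add}, so $E\setminus(a\cup e)$ is null by \ref{f:n}. Adding this null event to $e$ gives $E\setminus a\approx F\setminus b$.
\end{proof}

Call a function $m:\Events\to[0,1]$ \emph{invariant} if $m(E)=m(F)$ whenever $E\approx F$, whether or not the events overlap. Let $\M$ be the set of invariant functions with $m(\emptyset)=0$ and $m(S)=1$. It is complete in the supremum metric. By \ref{f:null} and \ref{f:inv}, it contains the function that is zero on null events and one on all others.

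A \emph{split} is an ordered partition $(L,L',D)$ of $S$ with $L\approx L'$. Its \emph{lower side} is $L$, its \emph{upper side} is $L\cup D$, and its \emph{remainder} is $D$. Interchanging $L$ and $L'$ gives another split. By C, every event and its complement are, in some order, $L$ and $L'\cup D$ for some split. Thus every event is a side of a split. For $m\in\M$, set
\begin{equation}\label{eq:phi}
 (\Phi m)(L):=\frac{1-m(D)}2,
 \qquad
 (\Phi m)(L\cup D):=\frac{1+m(D)}2.
\end{equation}

\begin{prop}[Probability as a Fixed Point]\label{prop:fixed}
Under C and N, formula \eqref{eq:phi} defines a contraction $\Phi:\M\to\M$. Its fixed point is the unique invariant probability on $\Events$.
\end{prop}

Appendix~\ref{app:fixed} proves this in three steps: \eqref{eq:phi} does not depend on the split chosen, $\Phi$ is a contraction of $\M$, and the fixed point is additive. Theorem~\ref{thm:main} then follows quickly in Appendix~\ref{app:main}. Axiom A gives nonnull events positive probability, C turns positivity into agreement, and Lemma~\ref{lem:match} supplies the swaps needed for CPS.

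\section{Conclusion}\label{sec:conclusion}

Comparing each event with its complement is enough to determine subjective probability, and a single contraction does so on every event algebra. The construction also separates the roles of the axioms. Event Completeness and Event Nonsatiation already yield a unique probability that respects exchangeability. The Archimedean property serves only to ensure that events of probability zero are irrelevant to choice.

\appendix

\section{Probability Construction and CPS}\label{app:proofs}

\subsection{Contraction and Additivity}\label{app:fixed}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
\emph{Step 1: $\Phi m$ is well defined.}
Consider splits $(L,L_1,D_1)$ and $(L,L_2,D_2)$ with the same first cell. By Lemma~\ref{lem:match}, some $b\subseteq L$ is exchangeable with $L_1\cap L_2$, and $L\setminus b$ is then exchangeable with each of
\[
 L_2\setminus L_1=D_1\setminus D_2
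 \qquad\text{and}\qquad
 L_1\setminus L_2=D_2\setminus D_1.
\]
By the definition of $\approx$ for overlapping events, $(D_1\cap D_2)\cup(L\setminus b)$ is exchangeable with each of $D_1$ and $D_2$. Hence $m(D_1)=m(D_2)$. This covers two splits with the same lower side. Two splits with the same upper side have the same second cell, so interchanging the first two cells covers them too.

Finally, suppose $E$ is the lower side of one split and the upper side of another. Then $E^c\succeq_CE$ and $E\succeq_CE^c$, so both remainders are null by \ref{f:n}. They are exchangeable with $\emptyset$, and both formulas in \eqref{eq:phi} give $1/2$.

\medskip\noindent
\emph{Step 2: $\Phi$ is a contraction of $\M$.}
The values of $\Phi m$ lie in $[0,1]$, and the split $(\emptyset,\emptyset,S)$ gives $(\Phi m)(\emptyset)=0$ and $(\Phi m)(S)=1$. For invariance, let $E\approx F$ and put $P=E\setminus F$ and $Q=F\setminus E$. By C, there are exchangeable events $U\subseteq E\cap F$ and $V\subseteq(E\cup F)^c$ such that at least one of these inclusions is an equality. By \ref{f:add},
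\[
 (P\cup U,\ Q\cup V,\ D)
 \qquad\text{and}\qquad
 (Q\cup U,\ P\cup V,\ D)
\]
are splits with a common remainder $D$. If $U=E\cap F$, their lower sides are $E$ and $F$. If $V=(E\cup F)^c$, their upper sides are $E$ and $F$. Either way, $(\Phi m)(E)=(\Phi m)(F)$.

Thus $\Phi$ maps $\M$ into itself, and \eqref{eq:phi} gives $\|\Phi m-\Phi m'\|_\infty\leq\frac12\|m-m'\|_\infty$. A contraction of a nonempty complete metric space has exactly one fixed point; call it $\mu$. Every invariant probability is a fixed point, so it remains only to prove that $\mu$ is additive.

For every split, the fixed-point equations read
\begin{equation}\label{eq:split}
 \mu(D)=1-2\mu(L)=2\mu(L\cup D)-1.
\end{equation}
They also hold with $L'$ in place of $L$, so $\mu(L)+\mu(L'\cup D)=1$. Every complementary pair has this form, whence
\begin{equation}\label{eq:complement}
 \mu(E)+\mu(E^c)=1\quad\text{for every event }E.
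\end{equation}
In particular, any disjoint $L\approx L'$ satisfy
\begin{equation}\label{eq:double}
 \mu(L\cup L')=1-\mu(D)=2\mu(L).
\end{equation}

\medskip\noindent
\emph{Step 3: $\mu$ is additive.}
Define the \emph{error} of a partition $(E,F,G)$ of $S$ as
\[
 \delta:=\mu(E)+\mu(F)+\mu(G)-1.
\]
We construct a three-cell partition with error $2\delta$ or $-2\delta$.

Label the cells so that $G\succeq_CF$ and $F\succeq_CE$. This needs only C: order two cells, put the third first or last if possible, and otherwise put it between them. Partition $G$ into $F'$ and $W$ with $F'\approx F$. Then $E,F,F',W$ partition $S$. Apply C to $W$ and $E$.

\smallskip
\emph{Case 1: $W\succeq_CE$.} Partition $W$ into $E'$ and $Y$ with $E'\approx E$. By \ref{f:add}, $(E'\cup F',E\cup F,Y)$ is a split, and its upper side is $G$. By \eqref{eq:double} and \eqref{eq:split}, the cells of the partition $(E\cup E',F\cup F',Y)$ have values
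\[
 2\mu(E),\qquad 2\mu(F),\qquad 2\mu(G)-1.
\]
Its error is $2\delta$.

\smallskip
\emph{Case 2: $E\succeq_CW$.} Partition $E$ into $W'$ and $Y$ with $W'\approx W$. Since $E$ is exchangeable with a subevent of $F$, Lemma~\ref{lem:match} gives $Y'\subseteq F$ with $Y'\approx Y$. By \ref{f:add}, each row below is a split:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\toprule
 L & L' & D\\
\midrule
 E=W'\cup Y & W\cup Y' & (F\cup F')\setminus Y'\\
 F & F' & E\cup W\\
 G=F'\cup W & F\cup W' & Y\\
\bottomrule
\end{array}
\]
Replacing $Y$ by $Y'$ turns the last column into a partition of $S$. By \eqref{eq:split} and invariance, its cells have values
\[
 1-2\mu(E),\qquad 1-2\mu(F),\qquad 1-2\mu(G).
\]
Its error is $-2\delta$.

\smallskip
All errors lie in $[-1,2]$, so repeating the construction forces $\delta=0$. For disjoint $E,F$, take $G=(E\cup F)^c$ and use \eqref{eq:complement} to obtain $\mu(E)+\mu(F)=\mu(E\cup F)$.
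\end{proof}

\subsection{Agreement and Joint-Law Reduction}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume C, A, and N, and let $\mu$ be the probability of Proposition~\ref{prop:fixed}.

\medskip\noindent
\emph{Null events.}
A null event has probability zero by \ref{f:null} and invariance. Suppose a nonnull $e_0$ also has probability zero. Given disjoint nonnull events $e_0,\ldots,e_n$ of probability zero, the complement $R$ of their union has probability one, so it is not exchangeable with a subevent of $e_n$. By C, some $e_{n+1}\subseteq R$ satisfies $e_{n+1}\approx e_n$. This event has probability zero and is nonnull by \ref{f:inv}. The resulting infinite sequence contradicts A.

\medskip\noindent
\emph{Agreement, solvability, and uniqueness.}
Suppose $E\succeq_CF$, and take $e\subseteq E\setminus F$ with $e\approx F\setminus E$. Then
\[
 \mu(E)-\mu(F)=\mu\big((E\setminus F)\setminus e\big)\geq0.
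\]
If equality holds, $(E\setminus F)\setminus e$ is null, and adding it to $e$ gives $E\approx F$. Any two events are comparable under $\succeq_C$, by C applied to their set differences. Consequently $\mu(E)>\mu(F)$ implies $E\succeq_CF$, while $\mu(E)=\mu(F)$ implies $E\approx F$ and hence $E\succeq_CF$. So $\mu$ is agreeing, and equal probability is equivalent to exchangeability. With $e$ as above, the subevent $e\cup(E\cap F)$ of $E$ has probability $\mu(F)$, which gives solvability. Every agreeing probability is invariant and therefore equals $\mu$.

\medskip\noindent
\emph{CPS.}
Let $H,K$ be distinct pair acts with the same law. Choose $z$ such that $F=\{K=z,\ H\neq z\}$ is nonempty, and put $E=\{H=z,\ K\neq z\}$. These events are disjoint and equally probable, so $E\approx F$. Partition $F$ into cells $F_1,\ldots,F_n$ on which $H$ is constant. Repeated use of Lemma~\ref{lem:match} partitions $E$ into cells $E_i\approx F_i$. For each $i$, swap the value $z$ on $E_i$ with the value of $H$ on $F_i$.

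These swaps preserve both $I(H)$ and the law of $H$. They alter $H$ only where it differed from $K$, and they make $H$ equal to $K$ throughout $\{K=z\}$. After at most one such round for each value of $K$, we reach $K$. Hence $I(H)=I(K)$.

\medskip\noindent
\emph{Converse.}
Let $\mu$ be any agreeing probability. Then C holds and $\mu$ is invariant. If $\mu(B)=0$, every $b\subseteq B$ satisfies $\emptyset\succeq_Cb$, that is, $b\approx\emptyset$. A constant value on $b$ can thus be replaced by any other without affecting $I$. Two pair acts that coincide outside $B$ are linked by finitely many such replacements, so $B$ is null. Nonnull events therefore have positive probability.

A violation of A would now give infinitely many disjoint events of the same positive probability. A violation of N would give $e\subseteq F$ with $\mu(e)=\mu(E)+\mu(B)>\mu(F)$. Both are impossible.
\end{proof}

\end{document}
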